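\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\head}[1]{\par\vskip 24pt\noindent\textbf{#1}\par\nobreak\vskip 12pt}
\newcommand{\stmt}[2]{\par\vskip 12pt\noindent\textbf{#1} {\slshape #2}\par\vskip 12pt}
\newcommand{\lead}[1]{\par\noindent\textbf{#1}}
\newcommand{\done}{\hfill$\square$\par\vskip 12pt}
\begin{document}

\begin{center}
\textbf{A short computation of the Cohn localization of finite group rings.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 24pt

\lead{Abstract.} We give a short elementary proof of Vogel's formula for the Cohn
localization of the augmentation $\Z[G]\to\Z$ of a finite group $G$. The main step is one
identity involving a $2\times2$ matrix, and it uses no structure theory of $G$. We also
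recover Vogel's theorem that this localization is stably flat exactly when $G$ is nilpotent.
\vskip 12pt

\lead{Keywords:} Cohn localization, integral group ring, augmentation ideal.
\vskip 24pt

\lead{Introduction.}
Let $G$ be a group and $\varepsilon:\Z[G]\to\Z$ its augmentation. Call a ring homomorphism
$\varphi:\Z[G]\to R$ \emph{inverting} if $\varphi(M)$ is invertible for every matrix $M$
such that $\varepsilon(M)$ is invertible over $\Z$. Such a matrix is necessarily square.
The Cohn localization $\Lambda=L(\Z[G]\to\Z)$ is the target of an inverting homomorphism
through which every inverting homomorphism factors uniquely [C].

Topologists meet this ring because its surgery groups carry the obstructions to homology
surgery [CS], [V1]. It was described for cyclic groups in [CR] and for free groups in [FV].
Vogel [V2] settled the case of finite groups with the next two theorems.

\stmt{Theorem A.}{Suppose $G$ is finite. For $p$ prime, let $G_p$ be the largest quotient
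of $G$ which is a $p$-group, obtained by killing the elements of order prime to $p$. Then
there is a cartesian square of rings
$$\begin{array}{ccc}
\Lambda&\longrightarrow&\prod_p\Z_{(p)}[G_p]\\[4pt]
\big\downarrow&&\big\downarrow\\[4pt]
\Z&\longrightarrow&\prod_p\Z_{(p)}
\end{array}$$
in which $p$ runs over the primes with $G_p\neq1$, the bottom map is diagonal and the right
map is the product of the augmentations.}

A central (resp.\ Ore) localization of a ring $A$ is its ring of fractions for a central
multiplicative set (resp.\ an Ore set). Given a homomorphism $A\to B$, one calls $B$ stably
flat over $A$ when multiplication identifies $B\otimes_AB$ with $B$ and the groups
$\Tor_i^A(B,B)$, $i>0$, vanish.

\stmt{Theorem B.}{For $G$ finite, each of these five statements implies the others:

1) the map $\Z[G]\to\Lambda$ is a central localization;

2) it is an Ore localization;

3) it makes $\Lambda$ flat as a left module;

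4) it makes $\Lambda$ stably flat;

5) the group $G$ is nilpotent.}

The difficulty in Theorem A is to show that
$$(1-x)(1-y)=0\ \hbox{ in }\Lambda\quad\hbox{whenever $x,y\in G$ have coprime orders.}
\eqno{(*)}$$
It is classical that these products lie in every power of the augmentation ideal (see [GR]
and [P] for this subject). That is not enough, since $(*)$ fails for the infinite group
$\Z/2*\Z/3$ [V2, Counter-example 2].

The proof in [V2], the only earlier one known to us, reaches $(*)$ in several stages. A
normal form for morphisms over a Cohn localization leads to a Nakayama lemma for
$\Lambda$-modules. This lemma and a homology computation show that perfect subgroups die in
$\Lambda$, so the image of $G$ is solvable. Next $(*)$ is proved for elements of two
subgroups of coprime orders, one normalizing the other. An induction along a composition
series then shows that the image of $G$ is nilpotent, and $(*)$ follows
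[V2, 1.3--1.5, 1.8, 1.11, 3.1, 3.2].

Our contribution is to replace this whole chain by the identity (2) below. Its input is
that every principal right ideal of $\Q[G]$ is generated by an idempotent. After that we
check the universal property directly. Thus Theorem A needs only the theorems of Maschke
and Sylow, and no general fact about Cohn localization, not even its existence. A variant of
the identity shows that it is enough to invert elements instead of matrices (Remark 3.1).

No result of [V2] is assumed, but several of its ideas are kept: the relation $(*)$ as the
goal, the elements $\omega_H$, and the intermediate ring $\Gamma_0$ (called $A(G)$ there)
with its central localization. The deduction of Theorem B also follows Vogel's plan, with a
classical Chern class computation in place of Quillen's dimension theorem [Q].

Section 1 proves $(*)$. Section 2 contains three lemmas on the pull-back ring, and the two
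theorems are deduced in section 3.

\head{1. A relation in the Cohn localization.}

From now on $G$ is finite, and all augmentations are written $\varepsilon$. For a finite
group $H$ put $\omega_H=\sum_{h\in H}(1-h)$. This is a central element of $\Z[H]$ of
augmentation $0$. Since $\sum_{h\in H}h$ annihilates the augmentation ideal,
$$\omega_Hz=z\omega_H=|H|\,z\qquad\hbox{for all $z\in\Q[H]$ with }\varepsilon(z)=0.
\eqno{(1)}$$

\stmt{1.1 Lemma:}{If $x,y\in G$ have coprime orders, then every inverting homomorphism
$\varphi:\Z[G]\to R$ kills $(1-x)(1-y)$.}

\lead{Proof:} Let $m,n$ be the orders of $x,y$, and put $a=1-x$, $b=1-y$, $d=ab$. By
Maschke's theorem the right ideal $d\,\Q[G]$ is generated by an idempotent $dc_0$, with
$c_0\in\Q[G]$. So $dc_0d=d$.

As $m$ and $n$ are coprime, a common denominator of the coefficients of $c_0$ can be
written $k_1k_2$ with $k_1$ prime to $m$ and $k_2$ prime to $n$. Choose a multiple $u=1+im$
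of $k_1$ and a multiple $v=1+jn$ of $k_2$, and define three elements of $\Z[G]$:
$$c=uv\,c_0,\qquad U=1+i\,\omega_{\langle x\rangle},\qquad
V=1+j\,\omega_{\langle y\rangle}.$$
Then $dcd=uv\,d$, and (1) gives $Ua=aU=ua$ and $Vb=bV=vb$. Hence
$$\begin{pmatrix}U&-a\\-bc&V\end{pmatrix}\begin{pmatrix}dV\\bcd\end{pmatrix}
=\begin{pmatrix}uv\,d-dcd\\-v\,bcd+v\,bcd\end{pmatrix}
=\begin{pmatrix}0\\0\end{pmatrix}.\eqno{(2)}$$
The augmentation of the square matrix is the identity, so $\varphi$ makes it invertible and
$\varphi(dV)=0$. Since $\varepsilon(V)=1$, the element $\varphi(V)$ is a unit, and
$\varphi(d)=0$.\done

\head{2. The pull-back ring.}

Let $\Gamma$ be the pull-back appearing in Theorem A. Let $I_p$ and $J_p=\Z_{(p)}I_p$ be
the augmentation ideals of $\Z[G_p]$ and $\Z_{(p)}[G_p]$. Subtracting from an element of
$\Gamma$ its component in $\Z$, we find
$$\Gamma=\Z\oplus\bigoplus_pJ_p,\qquad J_pJ_q=0\ \hbox{ for }p\neq q.$$
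A prime with $G_p=1$ contributes nothing, so we may let $p$ run over all prime divisors of
$|G|$. Consider the subring
$$\Gamma_0=\Z\oplus\bigoplus_pI_p.$$
The augmentation and the projections $g\mapsto g_p$ from $G$ to the groups $G_p$ define a
ring homomorphism
$$\theta:\Z[G]\to\Gamma,\qquad\theta(g)=1+\sum_p(g_p-1)\in\Gamma_0.$$

\stmt{2.1 Lemma:}{The homomorphism $\theta:\Z[G]\to\Gamma$ is inverting.}

\lead{Proof:} Let $M$ be an $r\times r$ matrix over $\Z[G]$ with $\varepsilon(M)$
invertible, and let $M_p$ be its image over $\Z_{(p)}[G_p]$. We show that $M_p$ is
invertible by the standard fixed point argument.

The kernel of $M_p$ acting on the columns $\F_p[G_p]^r$ is stable under right
multiplication by the $p$-group $G_p$. If it were non-zero, it would contain a non-zero
fixed vector, by counting orbits. Such a vector is $wN$, with $0\neq w\in\F_p^r$ and
$N=\sum_{h\in G_p}h$. But $M_pwN=\varepsilon(M)wN\neq0$. So the kernel is zero, the
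determinant of $M_p$ on the $\Z_{(p)}$-module $\Z_{(p)}[G_p]^r$ is a unit, and $M_p$ is
invertible.

The matrices $M_p^{-1}$ all have augmentation $\varepsilon(M)^{-1}$. Together they form a
matrix over $\Gamma$ which is inverse to $\theta(M)$.\done

\stmt{2.2 Lemma:}{The image of $\theta$ is $\Gamma_0$. Its kernel is the two-sided ideal
$K$ generated by the products $(1-x)(1-y)$, where $x$ is a $p$-element and $y$ a
$q$-element of $G$ for distinct primes $p,q$.}

\lead{Proof:} For a $p$-element $x$ we have $\theta(1-x)=1-x_p\in I_p$. This gives
$\theta(K)=0$. Choose a Sylow $p$-subgroup $P_p$ of $G$ for each $p$. It maps onto $G_p$,
so the image of $\theta$ contains each $I_p$ and equals $\Gamma_0$.

Write a bar for images in $R=\Z[G]/K$. For $x,y$ as in the statement,
$$xy-yx=(1-x)(1-y)-(1-y)(1-x)\in K.$$
Thus the groups $\bar P_p$ commute with one another. They have coprime orders and generate
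$\bar G$, so $\bar G$ is their direct product. The projection of $G$ to the $p$-group
$\bar P_p$ factors through a homomorphism $\rho_p:G_p\to\bar P_p$, which we extend linearly
to $\rho_p:\Z[G_p]\to R$. For $g\in G$ we get
$$\bar g=\prod_p\bigl(1+\rho_p(g_p-1)\bigr)=1+\sum_p\rho_p(g_p-1),$$
because the cross terms vanish by the definition of $K$. So the quotient map $\Z[G]\to R$
is $\theta$ followed by the additive map $k+\sum z_p\mapsto k+\sum\rho_p(z_p)$ from
$\Gamma_0$ to $R$. Hence $\ker\theta\subset K$.\done

Put $\omega_p=\omega_{G_p}\in I_p$, and let $S\subset\Gamma_0$ consist of the elements
$1+\sum_pk_p\omega_p$ with $k_p\in\Z$. This set is central, and it is multiplicative
by (1).

\stmt{2.3 Lemma:}{The inclusion $\Gamma_0\subset\Gamma$ identifies $\Gamma$ with
$S^{-1}\Gamma_0$.}

\lead{Proof:} By Lemma 2.2 each $s\in S$ is the image under $\theta$ of an element of
augmentation $1$, so it is a unit of $\Gamma$ by Lemma 2.1. This gives an injection
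$S^{-1}\Gamma_0\to\Gamma$. Now let $z=k+\sum z_p$, with $k\in\Z$ and $z_p\in J_p$. The
coefficients of $z_p$ have a common denominator prime to $p$, which therefore divides
$1+k_p|G_p|$ for some integer $k_p$. For $s=1+\sum k_p\omega_p$, formula (1) yields
$$sz=ks+\sum_p(1+k_p|G_p|)\,z_p\in\Gamma_0.$$
So the injection is onto.\done

\head{3. Proof of the main theorems.}

\lead{Proof of Theorem A:} The map $\theta$ is inverting by Lemma 2.1. Let
$\varphi:\Z[G]\to R$ be any inverting homomorphism. It kills $K$ by Lemma 1.1, so it
factors uniquely through $\Gamma_0$ by Lemma 2.2. The elements of $S$ come from elements of
augmentation $1$ and hence become units in $R$. By Lemma 2.3 the map $\Gamma_0\to R$
extends uniquely to $\Gamma$. Thus $\theta$ has the universal property, and
$\Lambda=\Gamma$.\done

\lead{Proof of Theorem B:} A central multiplicative set is an Ore set, and Ore
localizations are flat. The side does not matter here, since $g\mapsto g^{-1}$ induces
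compatible anti-automorphisms of $\Z[G]$ and $\Gamma$. So 1) $\Rightarrow$ 2) $\Rightarrow$
3). Lemmas 2.2 and 2.3 give
$\Gamma\otimes_{\Z[G]}\Gamma=\Gamma\otimes_{\Gamma_0}\Gamma=\Gamma$, whence
3) $\Rightarrow$ 4).

\medskip
5) $\Rightarrow$ 1). Here $G=\prod_pG_p$, so each $\omega_p$ may be viewed as a central
element of $\Z[G]$. Let $T$ be the set of central elements of $\Z[G]$ of augmentation $1$.
Then $\theta(T)\supset S$, and by section 2 the map $\theta$ extends to a surjection
$T^{-1}\Z[G]\to\Gamma$ with kernel $T^{-1}K$. Given $x\in G_p$ and $y\in G_q$ with
$p\neq q$, choose integers $i,j$ with $i|G_p|+j|G_q|=1$. By (1), the element
$1-i\omega_p-j\omega_q$ of $T$ annihilates $(1-x)(1-y)$. Hence $T^{-1}K=0$.

\medskip
4) $\Rightarrow$ 5). Fix a prime $p$ dividing $|G|$. Put $B=\Z_{(p)}[G_p]$ and
$H_p=\ker(G\to G_p)$. The projection $\Gamma\otimes\Z_{(p)}\to B$ is onto, with kernel
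$E=\bigoplus_{q\neq p}J_q\otimes\Z_{(p)}$. By (1), the central element
$\sum_{q\neq p}\omega_q/|G_q|$ is an identity element for $E$. So
$\Gamma\otimes\Z_{(p)}\simeq B\times E$, and $B$ is a direct summand of
$\Gamma\otimes\Z_{(p)}$ as a $\Z[G]$-bimodule. As Tor commutes with localization at $p$,
condition 4) gives $\Tor_i^{\Z[G]}(B,B)=0$ for $i>0$.

As a right module $B$ is $\Z_{(p)}\otimes_{\Z[H_p]}\Z[G]$, and the left action of $H_p$ on
$B$ is trivial. By Shapiro's lemma,
$$0=\Tor_i^{\Z[G]}(B,B)\simeq\Tor_i^{\Z[H_p]}(\Z_{(p)},B)
\simeq\HH_i(H_p,\Z_{(p)})^{|G_p|}\qquad(i>0).$$
By universal coefficients $\HH^i(H_p,\F_p)=0$ for all $i>0$, and the lemma below shows that
$p$ does not divide $|H_p|$. This holds for every prime divisor $p$ of $|G|$, so
$\bigcap_pH_p=1$. Thus $G$ embeds in the nilpotent group $\prod_pG_p$.\done

The lemma just used is a special case of a theorem of Swan [S]. We recall its well-known
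proof by Chern classes of representations, which were introduced by Atiyah and Venkov (see
[A, Appendix] and [K]). A complex representation of a finite group $H$ has classes
$c_i\in\HH^{2i}(H,\F_p)$. They commute with restriction, the total class is multiplicative
on direct sums, and $c_1$ is additive on products of one-dimensional characters.

\stmt{Lemma:}{If a prime $p$ divides the order of a finite group $H$, then
$\HH^i(H,\F_p)\neq0$ for some $i>0$.}

\lead{Proof:} Take a subgroup $C$ of order $p$ and index $r$, and a faithful
one-dimensional character $\chi$ of $C$. The class $t=c_1(\chi)$ generates a polynomial
subalgebra of $\HH^*(C,\F_p)$. The regular representation of $H$ restricts to $r$ copies of
$\bigoplus_{j=0}^{p-1}\chi^j$. Its total Chern class therefore restricts to
$\prod_{j=1}^{p-1}(1+jt)^r$, whose term of degree $2r(p-1)$ is not zero.\done

\lead{3.1 Remark:} The ring $\Lambda$ is already obtained by universally inverting the
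\emph{elements} of augmentation $1$. Indeed, the proof of Theorem A applies $\varphi$ to a
larger matrix only in Lemma 1.1, and this can be avoided as follows. In the proof of that
lemma, replace $c_0$ by $c_0dc_0$ before choosing $u$ and $v$. Then $cdc=uv\,c$ holds as
well as $dcd=uv\,d$, and $z=bca$ satisfies $z^2=uv\,z$, $Vz=vz$ and $zU=uz$. If $\varphi$
sends all elements of augmentation $1$ to units, then in $R$ we have
$$(VU-z)\,U^{-1}zU=uv\,z-(uz)U^{-1}z=uv\,z-z^2=0.$$
Since $VU-z$, $U$ and $V$ have augmentation $1$, it follows in $R$ that $z=0$, then that
$UdV=dcd=azb=0$, and finally that $d=0$.

\head{References:}

\begin{list}{}{\leftmargin 50pt \labelsep 10pt \labelwidth 40pt \itemsep 0pt}
\item[{[A]}] M. F. Atiyah -- \textsl{Characters and cohomology of finite groups},
Publ. Math. I.H.E.S. \textbf{9} (1961), 23--64.
\item[{[CR]}] S. Cappell and D. Ruberman -- \textsl{Imbeddings and homology cobordisms of
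lens spaces}, Comment. Math. Helv. \textbf{63} (1988), 75--89.
\item[{[CS]}] S. Cappell and J. Shaneson -- \textsl{The codimension two placement problem
and homology equivalent manifolds}, Ann. of Math. \textbf{99} (1974), 277--348.
\item[{[C]}] P. M. Cohn -- \textsl{Inversive localization in Noetherian rings},
Comm. Pure Appl. Math. \textbf{26} (1973), 679--691.
\item[{[FV]}] M. Farber and P. Vogel -- \textsl{The Cohn localization of the free group
ring}, Math. Proc. Camb. Phil. Soc. \textbf{111} (1992), 433--443.
\item[{[GR]}] K. W. Gruenberg and J. E. Roseblade -- \textsl{The augmentation terminals of
certain locally finite groups}, Canad. J. Math. \textbf{24} (1972), 221--238.
\item[{[K]}] B. Kahn -- \textsl{Les classes de Chern modulo $p$ d'une repr\'esentation
r\'eguli\`ere}, Doc. Math. \textbf{4} (1999), 167--178.
\item[{[P]}] I. B. S. Passi -- \textsl{Group rings and their augmentation ideals},
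Lecture Notes in Math. \textbf{715}, Springer (1979).
\item[{[Q]}] D. Quillen -- \textsl{The spectrum of an equivariant cohomology ring I, II},
Ann. of Math. \textbf{94} (1971), 549--602.
\item[{[S]}] R. G. Swan -- \textsl{The nontriviality of the restriction map in the
cohomology of groups}, Proc. Amer. Math. Soc. \textbf{11} (1960), 885--887.
\item[{[V1]}] P. Vogel -- \textsl{On the obstruction group in homology surgery},
Publ. Math. I.H.E.S. \textbf{55} (1982), 165--206.
\item[{[V2]}] P. Vogel -- \textsl{Cohn localization of finite group rings},
arXiv:1509.06990 (2015).
\end{list}
\end{document}
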